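# A SHORT PROOF OF THE HEAVY-TRAFFIC LIMIT FOR EARLIEST-DEADLINE-FIRST ACYCLIC NETWORKS

Claude

*Autonomous unpublished manuscript*

Kruk, Lehoczky, Shreve and Yeung [*Ann. Appl. Probab.* **14** (2004) 1306–1352] proved that, in a heavily loaded multiclass acyclic network with earliest-deadline-first service, the workloads asymptotically determine the lead-time profiles at all stations. We give a short, self-contained proof of their theorem, with or without preemption and under a subset of their hypotheses. Two arguments replace the long parts of the original proof. The work behind a frontier is controlled by the change in the station's total workload since the frontier last jumped, and so is negligible by continuity. The frontier equations are solved by minimizing a linear function over the set where they hold as inequalities.

**1. Introduction.** A network that carries live audio, or a plant that fills orders by promised dates, is judged by whether its customers finish on time. To study this one follows the *lead time* of each customer, that is, its deadline minus the current time. The state of a station is then a measure on the real line, with an atom at the lead time of each customer present. Under the earliest-deadline-first (EDF) discipline, each server selects the customer whose lead time is smallest.

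Doytchinov, Lehoczky and Shreve (DLS) [3] showed that, for a single EDF queue in heavy traffic, this measure is asymptotically a deterministic function of the workload. Their tool is the *frontier*, in essence the largest lead time of any customer who has ever been in service. Kruk, Lehoczky, Shreve and Yeung (KLSY) [9] extended the result to multiclass networks in which no route visits a station twice. Later work on the single queue treats the accuracy of the approximation [8] and reneging [7]. For networks, Kruk characterized the invariant states of the fluid models [5] and found an example with a non-Brownian heavy-traffic limit [6], while Atar and Shadmi [1] obtained fluid limits from a measure-valued Skorokhod map. We know of no proof of the KLSY theorem other than the original one.

That proof has two long parts. The first shows that the customers behind the frontiers are negligible. It uses an induction along each route, in which the service delivered is balanced against five separately estimated kinds of work. A second induction then bounds the frontiers. The other part shows that the map $\Phi$ from frontiers to workloads is a homeomorphism. It constructs an inversion algorithm and analyzes the output in two further inductions.

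We bound the frontiers first, by a single inequality. The bound implies that each frontier has jumped recently. At its last jump almost no work was behind it, and none of the work then beyond it has been touched since. Hence the work now behind it is at most the change in total workload over a short interval, up to a negligible error. This needs no induction and no balance of arrivals against service. To solve $\Phi(z)=w$, we minimize $z_1+\dots+z_J$ subject to $\Phi(z)\le w$, and a comparison of two solutions gives uniqueness.

The overall plan, including the device of looking back to a time when no lead time was below the frontier, is due to DLS and KLSY. So is the accounting in Section 6. Proposition 4.1 is a variant of Proposition 3.4 of [3], and Lemmas 4.3 and 5.3 are relatives of Lemmas 4.6 and 5.2 of [9]. The minimization is the least-element method of Cottle and Veinott [2] and Tamir [11]. Nothing from these papers is used without proof. We quote only the invariance principle and basic facts about weak convergence.

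Section 2 describes the model, and Section 3 defines the frontiers and states the two main results. Section 4 treats the customers behind the frontiers, Section 5 inverts $\Phi$, and Section 6 completes the proofs.

**2. The model.**

2.1. *Routes.* There are $J$ single-server stations and $K$ customer classes. A class $k$ customer follows a path $\mathcal P(k)$, which is a list of distinct stations, and then leaves. Two paths may visit stations in opposite orders. Let $\mathcal C(j)$ be the set of classes that visit station $j$, assumed nonempty. For $k\in\mathcal C(j)$, let $\mathcal S(k|j)$ be the set of stations that precede $j$ on $\mathcal P(k)$. We call these stations *upstream* of $j$.

2.2. *Arrivals, service times and lead times.* We consider a sequence of networks with these routes, indexed by $n$. Class $k$ customers enter according to a renewal process with strictly positive interarrival times of mean $1/\lambda_k^{(n)}$. The $i$th of them to enter has service time $v_{k,j}^{i,(n)}>0$ at station $j$ and initial lead time $L_k^{i,(n)}$. These sequences are i.i.d. in $i$ and are independent of each other and of the arrivals. The service times have mean $1/\mu_{k,j}^{(n)}$, and

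$$
\mathbb P\{L_k^{i,(n)}\le\sqrt n\,y\}=G_k(y),\qquad y_k^*\triangleq\sup\{y:G_k(y)<1\}<\infty ,
$$

where $G_k$ is a distribution function. A customer's lead time decreases at unit rate from the moment of entry, and continues to do so after the customer leaves.

2.3. *EDF discipline.* The network starts empty, and a server works whenever its station is occupied. A customer taken into service has the smallest lead time among the customers at the station at that instant. Ties may be broken in any way, and service may be nonpreemptive or preempt-resume. Late customers stay until served. Transfers between stations are instantaneous, and all processes are right-continuous.

2.4. *Scaled processes.* Let $A^{(n)}_{k,j}(t)$ be the number of class $k$ arrivals to station $j$ by time $t$, and let $Q^{(n)}_{k,j}(t)$ be the number of class $k$ customers there. The workload $W^{(n)}_j(t)$ is the total remaining service time at $j$ of the customers there. Set

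$$
\widehat A_{k,j}(t)\triangleq\frac{A^{(n)}_{k,j}(nt)-\lambda_k^{(n)}nt}{\sqrt n},\qquad
\widehat Q_{k,j}(t)\triangleq\frac{Q^{(n)}_{k,j}(nt)}{\sqrt n},\qquad
\widehat W_j(t)\triangleq\frac{W^{(n)}_j(nt)}{\sqrt n}.
$$

A hat always indicates dependence on $n$. We write $\widehat A_k$ for $\widehat A_{k,j}$ when $j$ is the first station of $\mathcal P(k)$.

*From now on, time $t$ means real time $nt$, and lead times are measured in units of $\sqrt n$.* Thus lead times decrease at rate $\sqrt n$, and the initial lead time $\widehat L_k^i\triangleq L_k^{i,(n)}/\sqrt n$ has distribution $G_k$. The *scaled* number or work of a set of customers is the actual number or work divided by $\sqrt n$.

2.5. *Convergence assumptions.* We assume that $\lambda_k^{(n)}\to\lambda_k\in(0,\infty)$ and $\mu_{k,j}^{(n)}\to\mu_{k,j}\in(0,\infty)$, and we put $\rho_{k,j}\triangleq\lambda_k/\mu_{k,j}$. Each service time $v=v_{k,j}^{1,(n)}$ is assumed to satisfy

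$$
\sup_n\mathbb E v^2<\infty,\qquad \lim_{n\to\infty}\mathbb E[v^2;\,v>\varepsilon\sqrt n]=0\quad\text{for all }\varepsilon>0. \tag{2.1}
$$

The symbol $\Rightarrow$ denotes weak convergence in the Skorokhod space $\mathbb D_S[0,\infty)$ of paths in the appropriate space $S$. The following is Assumption 2.1 of [9].

ASSUMPTION 2.1. For every $j$ and $k\in\mathcal C(j)$, the process $\widehat A_{k,j}$ converges weakly to a continuous process. Moreover, $\widehat W\triangleq(\widehat W_1,\dots,\widehat W_J)\Rightarrow W^*$, where $W^*$ is continuous.

All of these conditions are among the hypotheses of [9]; (2.1) follows from (2.18) and (2.19) there. KLSY also assume that the network is connected, that the traffic intensities approach one at a prescribed rate, and that the interarrival times satisfy second-moment conditions. We shall not use those assumptions.

2.6. *Two standard facts.* Fix an arbitrary $T>0$. A random quantity is $o(1)$ if the supremum of its absolute value over $t\in[0,T]$, and over any other indicated variables, tends to zero in probability. It is $O(1)$ if this supremum is bounded in probability.

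A sequence of processes is *C-tight* if it is tight and all its weak limits are continuous. Sums and differences of C-tight sequences are C-tight. If $\widehat X$ is C-tight, then $\widehat X=O(1)$, and for nonnegative random times $\sigma,\sigma'$,

$$
\widehat X(\sigma)-\widehat X(\sigma')=o(1)\quad\text{whenever }\sigma=O(1)\text{ and }\sigma-\sigma'=o(1). \tag{2.2}
$$

See [4], Section VI.3.

The second fact is the invariance principle. Suppose that for each $n$ the variables $\eta^1,\eta^2,\dots$ are nonnegative and i.i.d., and that they satisfy (2.1) in place of $v$. Then

$$
\widehat X(t)\triangleq\frac1{\sqrt n}\sum_{i\le nt}(\eta^i-\mathbb E\eta^1) \tag{2.3}
$$

is C-tight. Indeed, along any subsequence on which the variances converge, it converges weakly to a possibly degenerate Brownian motion ([10], Theorem 3.1).

**3. Measure-valued processes and frontiers.** Let $\mathcal M$ be the space of finite measures on $\mathbb R$ with the weak topology. For a Borel set $B$, let $\widehat{\mathcal Q}_{k,j}(t)(B)$ be the scaled number of class $k$ customers who, at time $t$, are at station $j$ and have lead times in $B$. Let $\widehat{\mathcal W}_{k,j}(t)(B)$ be their scaled remaining work at $j$. Summing over $k\in\mathcal C(j)$ gives $\widehat{\mathcal Q}_j$ and $\widehat{\mathcal W}_j$.

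The *frontier* $\widehat F_j(t)$ is the largest of the following numbers:

- $y_k^*-\sqrt n\,t$, for $k\in\mathcal C(j)$;
- the lead times at time $t$ of all customers who have been in service at $j$ during $[0,t]$.

We write $\widehat F=(\widehat F_1,\dots,\widehat F_J)$. Clearly

$$
y_k^*-\sqrt n\,t\le\widehat F_j(t)\le\max_l y_l^*,\qquad k\in\mathcal C(j). \tag{3.1}
$$

A customer is *behind* the frontier of $j$ if its lead time is at most $\widehat F_j(t)$, and *beyond* it otherwise. A customer beyond the frontier has not begun service at $j$.

Define

$$
H_k(y)\triangleq\int_y^\infty(1-G_k(x))\,dx,\qquad H_k(\infty)\triangleq0 .
$$

This function is continuous, vanishes on $[y_k^*,\infty]$, is strictly decreasing on $(-\infty,y_k^*]$, and tends to $\infty$ as $y\to-\infty$. For $z\in\mathbb R^J$ and $k\in\mathcal C(j)$, put

$$
m_{k,j}(z)\triangleq\min_{i\in\mathcal S(k|j)}z_i,\qquad\min\varnothing\triangleq\infty .
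$$

Let $\psi_{k,j}(z)\in\mathcal M$ have density $1-G_k(x)$ for $z_j<x\le m_{k,j}(z)$, and no mass elsewhere. Thus

$$
\psi_{k,j}(z)(y,\infty)=\big[H_k(y\vee z_j)-H_k(m_{k,j}(z))\big]^+ . \tag{3.2}
$$

The map $\Phi:\mathbb R^J\to[0,\infty)^J$ is given by

$$
\Phi_j(z)\triangleq\sum_{k\in\mathcal C(j)}\rho_{k,j}\big[H_k(z_j)-H_k(m_{k,j}(z))\big]^+ . \tag{3.3}
$$

Finally, let $D$ be the set of $z\in\mathbb R^J$ for which the stations can be listed as $\pi_1,\dots,\pi_J$ so that $z_{\pi_1}\ge\dots\ge z_{\pi_J}$ and, for every $r$, some $k\in\mathcal C(\pi_r)$ satisfies

$$
\mathcal S(k|\pi_r)\subset\{\pi_1,\dots,\pi_{r-1}\}\quad\text{and}\quad z_{\pi_r}\le y_k^*. \tag{3.4}
$$

This is the set defined by (3.9)–(3.13) of [9]. It is closed and bounded above. Membership in it can be tested one station at a time.

LEMMA 3.1. *A vector $z$ belongs to $D$ if and only if*

$$
\text{for every } j \text{ there is } k\in\mathcal C(j) \text{ with } z_j\le y_k^*\wedge m_{k,j}(z). \tag{3.5}
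$$

*In particular, $\widehat F(t)\in D$ for all $t\ge0$.*

PROOF. Necessity is immediate. Assume (3.5), and suppose that $\pi_1,\dots,\pi_{r-1}$ have been chosen. Among the remaining stations take $j$ with $z_j$ largest, and take $k$ as in (3.5). Let $\pi_r$ be the first station on $\mathcal P(k)$ not yet chosen. It is $j$ or is upstream of $j$, so $z_{\pi_r}\ge z_j$. Hence $z_{\pi_r}=z_j$, and (3.4) holds. The resulting list shows that $z\in D$.

The number $\widehat F_j(t)$ is either $y_k^*-\sqrt n\,t$ or the lead time of a class $k$ customer who has been in service at $j$, for some $k\in\mathcal C(j)$. In both cases it is at most $y_k^*$, and it is among the numbers defining $\widehat F_i(t)$ for every $i\in\mathcal S(k|j)$. This gives (3.5). □

The next two statements are Theorems 3.2 and 3.3 of [9].

THEOREM 3.2 (Frontiers). *The map $\Phi$ restricts to a homeomorphism from $D$ onto $[0,\infty)^J$, and*

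$$
\widehat F\Rightarrow F^*\triangleq\Phi^{-1}(W^*).
$$

THEOREM 3.3 (Lead-time profiles). *Let*

$$
\mathcal W_j^*(t)\triangleq\sum_{k\in\mathcal C(j)}\rho_{k,j}\,\psi_{k,j}(F^*(t)),\qquad
\mathcal Q_j^*(t)\triangleq\sum_{k\in\mathcal C(j)}\lambda_k\,\psi_{k,j}(F^*(t)).
$$

*Then, in $\mathbb D_{\mathcal M^J}[0,\infty)$,*

$$
(\widehat{\mathcal W}_1,\dots,\widehat{\mathcal W}_J)\Rightarrow(\mathcal W_1^*,\dots,\mathcal W_J^*),\qquad
(\widehat{\mathcal Q}_1,\dots,\widehat{\mathcal Q}_J)\Rightarrow(\mathcal Q_1^*,\dots,\mathcal Q_J^*).
$$

**4. Customers behind the frontiers.** We begin with a law of large numbers that involves arrivals only. Fix $j$ and $k\in\mathcal C(j)$, and abbreviate $v^i=v_{k,j}^{i,(n)}$. For a Borel function $g$ with $0\le g(v)\le1+v$, let

$$
\widehat{\mathcal V}^g(t)(B)\triangleq\frac1{\sqrt n}\sum_i g(v^i).
$$

Here the sum runs over all class $k$ customers, present or departed, who have entered the network by time $t$ and whose lead times at time $t$ lie in $B$. The choice $g(v)=1$ counts these customers, and $g(v)=v$ measures their work for station $j$.

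PROPOSITION 4.1. *Fix $y_0\in\mathbb R$. Uniformly in $y\ge y_0\vee(y_k^*-\sqrt n\,t)$,*

$$
\widehat{\mathcal V}^g(t)(y,\infty)=\lambda_k\,\mathbb Eg(v^1)\,H_k(y)+o(1),\qquad \widehat{\mathcal V}^g(t)\{y\}=o(1). \tag{4.1}
$$

PROOF. Write $\theta=\lambda_k\mathbb Eg(v^1)$, which is bounded in $n$. For fixed $x$, put $\eta^i=g(v^i)\mathbb I_{\{\widehat L_k^i>x\}}$ and define $\widehat X$ by (2.3). The number of class $k$ entries by time $t$, divided by $n$, is $\bar A(t)=\lambda_k^{(n)}t+\widehat A_k(t)/\sqrt n$. The sum of $\eta^i/\sqrt n$ over the customers entering in $(s,t]$ therefore equals

$$
\mathbb E\eta^1\big[\lambda_k^{(n)}\sqrt n(t-s)+\widehat A_k(t)-\widehat A_k(s)\big]+\widehat X(\bar A(t))-\widehat X(\bar A(s)).
$$

By (2.2), applied first to $\widehat A_k$ and then to $\widehat X$, this is

$$
\theta\,(1-G_k(x))\,\sqrt n(t-s)+o(1), \tag{4.2}
$$

uniformly in $0\le s\le t\le T$ with $t-s\le1/\sqrt n$. Taking one-sided limits shows that it does not matter which endpoints of the interval are included.

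All terms in (4.1) vanish for $y>y_k^*$, so let $y\le y_k^*$. Give a customer who entered at time $s\le t$ the label $x=y+\sqrt n(t-s)$. Its lead time at time $t$ is $y+\widehat L_k^i-x$, so only labels in $[y,y_k^*]$ matter. Every such label corresponds to a time $s\in[0,t]$, because $y\ge y_k^*-\sqrt n\,t$.

Fix $\delta\in(0,1)$ and cut $[y,y_k^*]$ into the pieces $I_r=[y,y_k^*]\cap(r\delta,(r+1)\delta]$. The relevant integers $r$ lie in a finite set that does not depend on $n$, $t$ or $y$. A customer with label in $I_r$ has lead time greater than $y$ if $\widehat L_k^i>(r+1)\delta$, and less than $y$ if $\widehat L_k^i\le r\delta$. Applying (4.2) to each piece gives

$$
\begin{aligned}
\theta\sum_r|I_r|\,\big(1-G_k((r+1)\delta)\big)+o(1)&\le\widehat{\mathcal V}^g(t)(y,\infty)\le\widehat{\mathcal V}^g(t)[y,\infty)\\
&\le\theta\sum_r|I_r|\,\big(1-G_k(r\delta)\big)+o(1).
\end{aligned}
$$

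The two sums bracket $H_k(y)$ and differ by at most $\delta$. Since $\delta$ is arbitrary, (4.1) follows. □

The next bound says that few customers carry little work, however they are selected. Put $c\triangleq\lambda_k\sup_n\mathbb E(v^1)^2$.

COROLLARY 4.2. *Fix $M>0$ and $y_0\in\mathbb R$. Uniformly in $y\ge y_0\vee(y_k^*-\sqrt n\,t)$, and over all sets $\mathcal I$ of class $k$ customers who have entered by time $t$ and have lead times greater than $y$,*

$$
\frac1{\sqrt n}\sum_{i\in\mathcal I}v^i\le M\frac{|\mathcal I|}{\sqrt n}+\frac cM H_k(y)+o(1).
$$

PROOF. Use $v\le M+(v-M)^+$, and apply Proposition 4.1 to $g(v)=(v-M)^+\le v^2/M$. □

LEMMA 4.3. *For every $j$, we have $\widehat F_j=O(1)$.*

PROOF. The upper bound is in (3.1). Fix $k\in\mathcal C(j)$ and $y\in\mathbb R$, and suppose that $\widehat F_j(t)\le y$ for some $t\le T$. Then $y\ge y_k^*-\sqrt n\,t$. Each class $k$ customer with lead time greater than $y$ is either at $j$, with its service not begun, or upstream of $j$. The scaled number of class $k$ customers upstream is $\widehat A_k(t)-\widehat A_{k,j}(t)$. Proposition 4.1 with $g(v)=v$ and Corollary 4.2 yield

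$$
\rho_{k,j}H_k(y)\le\widehat W_j(t)+M\big(\widehat A_k(t)-\widehat A_{k,j}(t)\big)+\frac cMH_k(y)+o(1).
$$

Take $M=2c/\rho_{k,j}$. The variable $\widehat Z=\sup_{t\le T}[\widehat W_j+M(\widehat A_k-\widehat A_{k,j})](t)$ does not depend on $y$, and is bounded in probability by Assumption 2.1. Hence

$$
\limsup_{n\to\infty}\mathbb P\Big\{\inf_{t\le T}\widehat F_j(t)<y\Big\}\le\limsup_{n\to\infty}\mathbb P\Big\{\widehat Z\ge\tfrac12\rho_{k,j}H_k(y)-1\Big\},
$$

and the right-hand side tends to zero as $y\to-\infty$. □

By Lemma 4.3 and (3.1), *Proposition 4.1 and Corollary 4.2 hold uniformly in $y\ge\widehat F_j(t)$*. We use them in this form from now on. The next lemma is the main step.

LEMMA 4.4 (Crushing). *Let $k\in\mathcal C(j)$. Then:*

(i) $\widehat{\mathcal W}_j(t)(-\infty,\widehat F_j(t)]=o(1)$;

(ii) $\widehat{\mathcal Q}_{k,j}(t)(-\infty,\widehat F_j(t)]=o(1)$ *if $j$ is not the last station of $\mathcal P(k)$;*

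(iii) $\widehat{\mathcal Q}_{k,j}(t)(-\infty,\widehat F_j(t)]=o(1)$ *for any $k\in\mathcal C(j)$, provided that $\widehat F_j$ is C-tight.*

PROOF. Denote the quantity in (i) by $\widehat w(t)$, and that in (ii) and (iii) by $\widehat q(t)$. Let $\tau=\tau(t)$ be the time of the last jump of $\widehat F_j$ in $(0,t]$, or $0$ if there is none. On $[\tau,t]$ the frontier decreases at rate $\sqrt n$, as do all lead times. Thus

$$
\sqrt n\,(t-\tau)=\widehat F_j(\tau)-\widehat F_j(t), \tag{4.3}
$$

and Lemma 4.3 gives $t-\tau=o(1)$.

If $\tau=0$, the station is empty at time $\tau$. Otherwise a customer with lead time $\widehat F_j(\tau)$ enters service at time $\tau$. In either case, by the EDF rule, no customer then at $j$ has a lead time below $\widehat F_j(\tau)$. The second part of (4.1) disposes of those whose lead time equals $\widehat F_j(\tau)$. Therefore

$$
\widehat w(\tau)=o(1),\qquad\widehat q(\tau)=o(1). \tag{4.4}
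$$

A customer who is at $j$ and beyond the frontier at time $\tau$ is still beyond it at time $t$. That customer is therefore still at $j$ and has received no service there. So the work beyond the frontier has not decreased, which means that $\widehat W_j(t)-\widehat w(t)\ge\widehat W_j(\tau)-\widehat w(\tau)$. The same holds for the number of class $k$ customers. Rearranging,

$$
\widehat w(t)\le\widehat w(\tau)+\widehat W_j(t)-\widehat W_j(\tau),\qquad
\widehat q(t)\le\widehat q(\tau)+\widehat Q_{k,j}(t)-\widehat Q_{k,j}(\tau). \tag{4.5}
$$

Since $\widehat W_j$ is C-tight, (i) follows from (4.4), (4.5) and (2.2). If $j'$ follows $j$ on $\mathcal P(k)$, then $\widehat Q_{k,j}=\widehat A_{k,j}-\widehat A_{k,j'}$ is C-tight, and (ii) follows in the same way.

For (iii), note that a customer counted in $\widehat q(t)$ was either counted in $\widehat q(\tau)$ or reached $j$ during $(\tau,t]$. By (4.3),

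$$
\widehat q(t)\le\widehat q(\tau)+\widehat A_{k,j}(t)-\widehat A_{k,j}(\tau)+\lambda_k^{(n)}\big[\widehat F_j(\tau)-\widehat F_j(t)\big].
$$

If $\widehat F_j$ is C-tight, the right-hand side is $o(1)$ by (4.4) and (2.2). □

Parts (i) and (ii) suffice for Theorem 3.2, which will then supply the hypothesis of part (iii).

**5. Inverting the frontier equations.** This section is deterministic, and inequalities between vectors are coordinatewise. By (3.3), $\Phi$ is continuous, and lowering $z_j$ cannot increase $\Phi_i(z)$ for any $i\ne j$. For $w\in[0,\infty)^J$, let

$$
E_w\triangleq\{z\in\mathbb R^J:\Phi(z)\le w\}.
$$

LEMMA 5.1. *The set $E_w$ is closed, nonempty and bounded below.*

PROOF. It is closed by continuity, and it contains every $z$ whose coordinates all exceed $\max_ky_k^*$. If $z\in E_w$ and $k\in\mathcal C(j)$, then

$$
H_k(z_j)\le w_j/\rho_{k,j}+H_k(m_{k,j}(z)).
$$

The last term is either zero or $H_k(z_i)$ for an earlier station $i$ on $\mathcal P(k)$. Iterating gives $H_k(z_j)\le\sum_{i\in\mathcal P(k)}w_i/\rho_{k,i}$, which bounds $z_j$ from below. □

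LEMMA 5.2. *For every $w\in[0,\infty)^J$ there is $z\in D$ with $\Phi(z)=w$.*

PROOF. By Lemma 5.1, the function $z_1+\dots+z_J$ attains its minimum over $E_w$ at some point $z$. Fix $j$, and obtain $z^\varepsilon$ from $z$ by lowering the $j$th coordinate by $\varepsilon>0$. Then $\Phi_i(z^\varepsilon)\le w_i$ for $i\ne j$, so minimality forces

$$
\Phi_j(z^\varepsilon)>w_j\ge0 .
$$

Letting $\varepsilon\downarrow0$ gives $\Phi_j(z)=w_j$. Moreover, some term of $\Phi_j(z^\varepsilon)$ is positive, so

$$
z_j-\varepsilon<\max_{k\in\mathcal C(j)}\big(y_k^*\wedge m_{k,j}(z)\big).
$$

Letting $\varepsilon\downarrow0$ gives (3.5). Hence $z\in D$ by Lemma 3.1. □

LEMMA 5.3. *If $z\in D$, $z'\in\mathbb R^J$ and $\Phi(z')\le\Phi(z)$, then $z'\ge z$.*

PROOF. List the stations as in the definition of $z\in D$. Suppose that $j=\pi_r$ is the first station in the list with $z_j'<z_j$. We compare the class $k$ terms of $\Phi_j(z')$ and $\Phi_j(z)$.

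If $\mathcal S(k|j)\not\subset\{\pi_1,\dots,\pi_{r-1}\}$, then $m_{k,j}(z)\le z_j$, and the term for $z$ is zero. Otherwise $z_j\le m_{k,j}(z)\le m_{k,j}(z')$, and the term for $z'$ exceeds the term for $z$ by at least

$$
\rho_{k,j}\big[H_k(z_j')-H_k(z_j)\big]\ge0 .
$$

This is strictly positive for the class supplied by (3.4). Thus $\Phi_j(z')>\Phi_j(z)$, a contradiction. □

PROPOSITION 5.4. *The map $\Phi:D\to[0,\infty)^J$ is a homeomorphism.*

PROOF. It is continuous, onto by Lemma 5.2, and one-to-one by Lemma 5.3. Let $w^p\to w$. The points $\Phi^{-1}(w^p)$ are bounded above because $D$ is. They are bounded below by Lemma 5.1, applied to an upper bound for the $w^p$. Each of their limit points lies in the closed set $D$ and is mapped to $w$. Hence $\Phi^{-1}(w^p)\to\Phi^{-1}(w)$. □

Lemma 5.3 also identifies $\Phi^{-1}(w)$ as the least element of $E_w$. In particular, increasing the workloads never raises a limiting frontier.

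**6. Proofs of the main results.** It remains to account for the customers beyond the frontiers.

PROPOSITION 6.1. *Let $k\in\mathcal C(j)$. Uniformly in $y\in\mathbb R$,*

$$
\widehat{\mathcal W}_{k,j}(t)(y\vee\widehat F_j(t),\infty)=\rho_{k,j}\,\psi_{k,j}(\widehat F(t))(y,\infty)+o(1), \tag{6.1}
$$

$$
\widehat{\mathcal Q}_{k,j}(t)(y\vee\widehat F_j(t),\infty)=\lambda_k\,\psi_{k,j}(\widehat F(t))(y,\infty)+o(1). \tag{6.2}
$$

PROOF. Put $a=y\vee\widehat F_j(t)$ and $b=m_{k,j}(\widehat F(t))$. A class $k$ customer at $j$ has been served at every upstream station, so its lead time is at most $b$. If $a\ge b$, the left-hand sides and the main terms on the right all vanish.

Let $a<b$. By (3.2) and Proposition 4.1, the main terms are, up to $o(1)$, the scaled work for $j$ and the scaled number of all class $k$ customers who have entered and have lead times in $(a,b]$. None of these customers has begun service at $j$. Each is therefore either counted on the left, with its full service time, or still upstream. Those upstream belong to the set

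$$
\mathcal I(t)\triangleq\bigcup_{i\in\mathcal S(k|j)}\big\{\text{class }k\text{ customers at }i\text{ with lead times in }(\widehat F_j(t),\widehat F_i(t)]\big\},
$$

which does not depend on $y$.

No station in $\mathcal S(k|j)$ is last on $\mathcal P(k)$, so Lemma 4.4(ii) gives $|\mathcal I(t)|/\sqrt n=o(1)$. This proves (6.2). By Corollary 4.2, for every $M>0$ the scaled work for $j$ carried by $\mathcal I(t)$ is at most

$$
\frac cM H_k(\widehat F_j(t))+o(1).
$$

Since $H_k(\widehat F_j)=O(1)$ and $M$ is arbitrary, this work is $o(1)$. This proves (6.1). □

PROOF OF THEOREM 3.2. The first assertion is Proposition 5.4. Sum (6.1) over $k$ and use Lemma 4.4(i) to obtain, uniformly in $y\in\mathbb R$,

$$
\widehat{\mathcal W}_j(t)(y,\infty)=\sum_{k\in\mathcal C(j)}\rho_{k,j}\,\psi_{k,j}(\widehat F(t))(y,\infty)+o(1). \tag{6.3}
$$

Letting $y\to-\infty$ gives $\widehat W=\Phi(\widehat F)+o(1)$. Since $T$ is arbitrary, $\Phi(\widehat F)\Rightarrow W^*$. By Lemma 3.1, $\widehat F$ takes values in $D$, so the continuous mapping theorem yields

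$$
\widehat F=\Phi^{-1}\big(\Phi(\widehat F)\big)\Rightarrow\Phi^{-1}(W^*)=F^* .\qquad\square
$$

PROOF OF THEOREM 3.3. The limit $F^*$ is continuous, so each $\widehat F_j$ is C-tight and Lemma 4.4(iii) applies. Together with (6.2), it gives, uniformly in $y\in\mathbb R$,

$$
\widehat{\mathcal Q}_j(t)(y,\infty)=\sum_{k\in\mathcal C(j)}\lambda_k\,\psi_{k,j}(\widehat F(t))(y,\infty)+o(1). \tag{6.4}
$$

Each map $\psi_{k,j}:\mathbb R^J\to\mathcal M$ is continuous, because the total variation of $\psi_{k,j}(z)-\psi_{k,j}(z')$ is at most $2\max_i|z_i-z_i'|$. By Theorem 3.2 and the continuous mapping theorem,

$$
\Big(\sum_{k\in\mathcal C(j)}\rho_{k,j}\psi_{k,j}(\widehat F)\Big)_{j\le J}\Rightarrow(\mathcal W_j^*)_{j\le J},\qquad
\Big(\sum_{k\in\mathcal C(j)}\lambda_k\psi_{k,j}(\widehat F)\Big)_{j\le J}\Rightarrow(\mathcal Q_j^*)_{j\le J}. \tag{6.5}
$$

The Lévy distance metrizes $\mathcal M$, and between two measures $\nu$ and $\nu'$ it is at most $\sup_y|\nu(y,\infty)-\nu'(y,\infty)|$. By (6.3) and (6.4), the processes $(\widehat{\mathcal W}_j)_{j\le J}$ and $(\widehat{\mathcal Q}_j)_{j\le J}$ are therefore within distance $o(1)$ of the respective left-hand sides of (6.5), on every interval $[0,T]$. Hence they have the same weak limits. □
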